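\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CK}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bg}[1]{\mathring{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Eu}{\mathrm{Eu}}
\renewcommand{\div}{\mathrm{div}}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{redlem}{Reduction Lemma}
\newtheorem*{alglem}{Algebraic Lemma}
\newtheorem*{riglem}{Rigidity Lemma}
\newtheorem*{gaulem}{Gauge Lemma}
\newtheorem*{frelem}{Fredholm Lemma}
\newtheorem*{coklem}{Cokernel Lemma}

\allowdisplaybreaks

\begin{document}

\title{Solving the Conformal Constraint Equations\\ up to the Conformal Boundary}
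\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Initial data for Friedrich's conformal Einstein equations must satisfy
the conformal constraint equations, which remain regular where the
conformal factor vanishes. Butscher introduced a perturbative method
for this system in which part of the Weyl curvature is freely
prescribed, and carried it out near Euclidean space for a constant
conformal factor. This article treats the full system on a compact
manifold with conformal boundary. Near any smooth solution, whatever
its size, topology, mean curvature or cosmological constant, all
solutions regular up to the boundary are parametrized analytically. Up
to finitely many parameters, the free data are gauge functions and the
transverse-traceless parts of the rescaled Weyl tensor, which obey no
boundary conditions. Smooth free data give solutions smooth up to the
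boundary, and every solution of the linearized equations is
integrable. Near the Minkowski hyperboloid, every small pair of
transverse-traceless tensors is attained.
\end{abstract}

\section{Introduction}

In Penrose's description of an isolated system, the physical metric is
written as $\tilde g=\Omega^{-2}g$, where $g$ extends to a boundary on
which $\Omega=0$ and $\dif\Omega\neq0$. Friedrich \cite{fried1}
replaced the vacuum equations for $\tilde g$ by a system that is
regular at this boundary. On a spacelike hypersurface $\Z$, his system
induces the \emph{conformal constraint equations}. Their solutions,
when regular up to $\partial\Z$, are the initial data required by his
existence and stability theorems \cite{fried1,fried2}.

Such data are normally obtained indirectly, by solving the physical
constraints and then dividing by powers of $\Omega$. Andersson,
Chru\'sciel and Friedrich \cite{acf,ac1,ac2} did this for constant
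mean curvature. They found that logarithms appear at the boundary
unless the seed data satisfy certain conditions there; see also
\cite{ails}. Criteria for smoothness in a parabolic-hyperbolic form of
the physical constraints are given in \cite{br,cr}. Linearization
stability and manifold structures for asymptotically hyperbolic data
were established in \cite{cd,gicquaud,df}. These last results use
weighted spaces, which measure decay towards the boundary and do not
describe the set of all data that are regular on it.

Following a suggestion of Friedrich, Butscher \cite{but1} proposed to
solve the conformal constraint equations directly, with components of
the curvature as free data. He set $\Omega\equiv1$, which removes the
boundary, and constructed time-symmetric solutions near Euclidean
space. In \cite{but2} he removed time symmetry and showed that all
nearby solutions are obtained. The method was adapted by Delay
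\cite{delay} to asymptotically hyperbolic metrics of constant scalar
curvature, and by Valiente Kroon and Williams \cite{vkw} to closed,
conformally rigid hyperbolic backgrounds. These four papers concern the
reduced system with $\Omega\equiv1$. An extension of the method to the
full system is discussed in the thesis \cite{williams}, which the
author has not been able to consult. To the author's knowledge, the
boundary value problem set aside in \cite{but1,but2} has remained
open.

This article solves that problem near an arbitrary smooth background.
Section~2 rewrites the equations as a prescribed curvature problem for
a connection, in which $\Omega$ multiplies no derivative. Section~3
states and proves the Main Theorem. The equations are replaced by an
ordinary elliptic boundary value problem in unweighted Sobolev spaces,
and the conformal boundary is shown to eliminate every obstruction to
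solving them.

Several ingredients are borrowed. The connection is the tractor
connection \cite{beg}, whose relation to Friedrich's equations was
found by Frauendiener and Sparling \cite{fs}; see also \cite{cg}. The
closest formulation is that of N\"utzi \cite{nutzi1}, who describes
perturbations of Minkowski space by a Weyl field and a 1-form with
values in the Poincar\'e algebra, and who has constructed small
asymptotically flat data in this way \cite{nutzi2}. At a flat
background, the linearized operator below has the same form as his.
The strategy of solving an associated system and then invoking the
Bianchi identity is that of \cite{but1}. The gauge is Uhlenbeck's
Coulomb gauge \cite{uhlenbeck}, and the link between cokernels and
Killing fields goes back to Moncrief \cite{moncrief}.

\section{The Conformal Constraint Equations}

\subsection{Stating the Equations}

Let $\Z$ be a compact, connected, oriented, smooth 3-manifold with
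boundary, and let $\Sc$ be a non-empty union of components of
$\partial\Z$. The set $\Sc$ will lie at infinity, and any other
components are inner boundaries. The word \emph{smooth} means smooth up
to $\partial\Z$ unless otherwise stated. Fix a cosmological constant
$\Lambda\in\R$.

The unknown is $u=(g,\chi,\Omega,\Sigma,\psi,L_{ab},L_a,E,B)$. Here $g$
is now a Riemannian metric on $\Z$, and the symmetric tensor $\chi$ is
the second fundamental form. The functions $\Omega$, $\Sigma$, $\psi$
are the conformal factor, its normal derivative and Friedrich's
auxiliary scalar. The symmetric tensor $L_{ab}$ and the 1-form $L_a$
are components of the spacetime Schouten tensor. The symmetric,
trace-free tensors $E$ and $B$ are the electric and magnetic parts of
the rescaled Weyl tensor. Put
$E_{abcd}=-\eps_{ab}{}^{p}\eps_{cd}{}^{q}E_{pq}$ and
$B_{cab}=\eps_{ab}{}^{d}B_{cd}$. The conformal constraint equations
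are
\begin{subequations}\label{cce}
\begin{align}
\nabla_a\nabla_b\Omega&=\Sigma\chi_{ab}-\Omega L_{ab}+\psi g_{ab}\label{c1}\\
\nabla_a\Sigma&=\chi_a^b\nabla_b\Omega-\Omega L_a\\
\nabla_a\psi&=-L_{ab}\nabla^b\Omega+\Sigma L_a\label{c3}\\
\Lambda/3&=2\Omega\psi+\Sigma^2-\Vert\nabla\Omega\Vert^2\label{c4}\\
R_{ab}&=\Omega E_{ab}+L_{ab}+L^c_c\,g_{ab}-\chi^c_c\chi_{ab}+\chi_{ac}\chi^c_b\label{c5}\\
\nabla_a\chi_{bc}-\nabla_b\chi_{ac}&=\Omega B_{cab}+g_{ac}L_b-g_{bc}L_a\label{c6}\\
\nabla_aL_{bc}-\nabla_bL_{ac}&=-E_{abcd}\nabla^d\Omega+\Sigma B_{cab}+\chi_{ac}L_b-\chi_{bc}L_a\\
\nabla_aL_b-\nabla_bL_a&=B_{cab}\nabla^c\Omega+\chi_a^cL_{bc}-\chi_b^cL_{ac}\label{c8}\\
\nabla^aE_{ab}&=\eps_b{}^{cd}\chi^a_cB_{ad}\label{c9}\\
\nabla^aB_{ab}&=-\eps_b{}^{cd}\chi^a_cE_{ad}\,.\label{c10}
\end{align}
\end{subequations}
The spacetime signature is $(-,+,+,+)$, and $\chi$ is the tangential
derivative of the unit normal. In \cite{but1}, where $\Lambda=0$, the
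tensors $E_{ab}$ and $B_{cab}$ are called $S_{ab}$ and $\bar S_{cab}$.
The system printed there differs from \eqref{cce} in some signs and in
the coefficient of $L^c_c$. The computation in Section~2.2 confirms
the form used here.

A solution will be called \emph{regular} if $\Omega>0$ on
$\Z\setminus\Sc$, while $\Omega=0$ and $\dif\Omega\ne0$ on $\Sc$. For
$\Lambda\ge-3$, the basic example is the closed unit ball with
\begin{equation}\label{ball}
g=\delta,\qquad \Omega=\tfrac12(1-|y|^2),\qquad
\Sigma=-\sqrt{1+\Lambda/3},\qquad\psi=-1
\end{equation}
and all other fields zero. For $\Lambda=0$ this is the unit hyperboloid
in Minkowski space.

\subsection{Reduction to an Equation for a Connection}

Let $\T$ be a vector bundle over $\Z$ with a metric
$\ip{\cdot}{\cdot}$ of signature $(4,2)$. A \emph{framed connection}
$(D,X,n)$ consists of:
\begin{itemize}
\item a metric connection $D$ on $\T$;
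\item a nowhere vanishing null section $X$ such that, with $e_a=D_aX$,
the tensor $g_{ab}=\ip{e_a}{e_b}$ is positive definite;
\item a section $n$ orthogonal to $X$ and the $e_a$, with
$\ip nn=-1$.
\end{itemize}
There is then a unique null section $Y$ orthogonal to $n$ and the $e_a$
with $\ip XY=1$. Since $D$ is metric, it has the form
\begin{equation}\label{conn}
\begin{aligned}
D_aX&=e_a, & D_ae_b&=\chi_{ab}\,n-L_{ab}X-g_{ab}Y,\\
D_an&=\chi_a{}^be_b-L_aX,\qquad & D_aY&=L_a{}^be_b-L_an .
\end{aligned}
\end{equation}
In $D_ae_b$ the index $b$ is differentiated with a $g$-metric
connection $\nabla$, which is determined by this formula. In general
$\nabla$ has torsion, and $\chi_{ab}$ and $L_{ab}$ are not symmetric.
Conversely, the fields of any $u$, together with the Levi-Civita
connection, define a framed connection on
$\R\oplus T\Z\oplus\R\oplus\R$ by \eqref{conn}.

Identify $\Lambda^2\T$ with the skew endomorphisms of $\T$ by
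$(v\wedge v')z=\ip{v'}z\,v-\ip vz\,v'$. Then
$\ip{v\wedge v'}{\lambda}=\ip v{\lambda v'}$ for every bivector
$\lambda$, and the curvature $F$ of $D$ is a $\Lambda^2\T$-valued
2-form. Write $\iota$ for contraction and $\dif_D$ for the covariant
exterior derivative. Set $J^q=\frac12\eps^{qcd}e_c\wedge e_d$ and
$K^q=n\wedge e^q$. Given $E$ and $B$, define the 2-forms
\begin{equation}\label{weyl}
W_{ab}=\eps_{ab}{}^p\big(-E_{pq}J^q+B_{pq}K^q\big),\qquad \W=X\wedge W .
\end{equation}
The form $\W$ takes values in the rank six bundle
$\V=X\wedge\Lambda^2X^\perp\subset\Lambda^3\T$. It is unchanged if a
multiple of $X$ is added to $n$. Finally, put $c=-\Lambda/3$.

\begin{redlem}
Let $(D,X,n)$ be a framed connection, let $E$ and $B$ be symmetric and
trace-free, and let $I=\Omega Y+v^ae_a-\Sigma n-\psi X$ be a section of
$\T$. Then $\dif_D\W$ takes values in $\V$. Moreover,
\begin{equation}\label{red}
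DI=0,\qquad\ip II=c,\qquad F=\iota_I\W,\qquad\dif_D\W=0
\end{equation}
hold if and only if $\nabla$ is torsion-free, $\chi_{ab}$ and $L_{ab}$
are symmetric, $v=\nabla\Omega$, and \eqref{cce} holds.
\end{redlem}

\begin{proof}
By \eqref{conn}, the $Y$ component of $DI=0$ says that
$v=\nabla\Omega$. The other components are then
\eqref{c1}--\eqref{c3}, and $\ip II=c$ is \eqref{c4}.

Next, $\iota_I\W=\Omega W+X\wedge(WI)$, where
$$W_{ab}I=(E_{abcd}\nabla^d\Omega-\Sigma B_{cab})\,e^c+B_{cab}\nabla^c\Omega\;n .$$
In particular $(\iota_I\W)X=0$. The components of $FX=\dif_De$ are the
torsion of $\nabla$ and the skew parts of $\chi_{ab}$ and $L_{ab}$.
When these vanish, the remaining components of $F$ are
\begin{align*}
\ip{F_{ab}e_d}{e_c}&=R_{abcd}+\chi_{ac}\chi_{bd}-\chi_{bc}\chi_{ad}
-g_{ac}L_{bd}+g_{bc}L_{ad}-g_{bd}L_{ac}+g_{ad}L_{bc}\\
\ip{F_{ab}n}{e_c}&=\nabla_a\chi_{bc}-\nabla_b\chi_{ac}-g_{ac}L_b+g_{bc}L_a\\
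\ip{F_{ab}e_c}{Y}&=-\nabla_aL_{bc}+\nabla_bL_{ac}+\chi_{ac}L_b-\chi_{bc}L_a\\
\ip{F_{ab}n}{Y}&=-\nabla_aL_b+\nabla_bL_a+\chi_a^cL_{bc}-\chi_b^cL_{ac}\,,
\end{align*}
with the convention $R_{bd}=g^{ac}R_{abcd}$. The same components of
$\iota_I\W$ are $\Omega E_{abcd}$, $\Omega B_{cab}$,
$\ip{W_{ab}I}{e_c}$ and $\ip{W_{ab}I}{n}$. The last three equalities
are \eqref{c6}--\eqref{c8}. The first is an equality of algebraic
curvature tensors in dimension three, so it is equivalent to its trace,
which is \eqref{c5}.

Finally, differentiate \eqref{weyl} using \eqref{conn}. Terms outside
$\V$ arise only from $D_aX=e_a$ and from the term $-g_{ab}Y$. They
involve only the traces and skew parts of $E$ and $B$, so they vanish.
If $\nabla$ is torsion-free and $\chi$ is symmetric, what remains is
\begin{equation}\label{dW}
\dif_D\W=X\wedge\Big[\big(\eps_b{}^{cd}\chi^a_cB_{ad}-\nabla^aE_{ab}\big)J^b
+\big(\nabla^aB_{ab}+\eps_b{}^{cd}\chi^a_cE_{ad}\big)K^b\Big]\,\dif\mathrm{Vol}_g\,,
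\end{equation}
whose vanishing is \eqref{c9}--\eqref{c10}.
\end{proof}

\subsection{Properties of the Connection}

In this subsection $(D,X,n)$ and $I$ come from a smooth regular
solution. Since $\Omega=\ip XI$ and $\dif\Omega$ never vanish together,
$X$ and $I$ are everywhere linearly independent. The skew endomorphisms
that annihilate $I$ form a parallel bundle of ten-dimensional Lie
algebras,
$$\g=\Lambda^2I^\perp=\iota_I(\Lambda^3\T).$$

\medskip\noindent\textsc{The Splitting in the Interior}\medskip

Where $\Omega>0$, the bundle $V=\{X,I\}^\perp$ is Lorentzian of rank
four. Fix a global oriented orthonormal frame of $\Z$, write
$e_1,e_2,e_3$ for the corresponding sections of $\T$, and put $e_0=n$.
Then $\hat e_i=e_i-\Omega^{-1}\ip{e_i}I X$ is an orthonormal frame of
$V$. With $\theta=D(\Omega^{-1}X)$, one has
\begin{equation}\label{scal}
\theta_a=\Omega^{-1}\hat e_a,\qquad
\iota_I(X\wedge e_i\wedge e_j)=\Omega\,\hat e_i\wedge\hat e_j .
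\end{equation}
Thus $\iota_I\V=\Lambda^2V$, and $F=\Omega\hat W$, where a hat on $W$,
$J$ or $K$ means that each $e_i$ is replaced by $\hat e_i$.

Put $I'=I-c\,\Omega^{-1}X$, so that $I^\perp=V\oplus\R I'$ and
$\g=\Lambda^2V\oplus(V\wedge I')$. In particular $\g$ is trivial over
the interior, and hence over $\Z$. Let $\hat\nabla$ be the connection
on $V$ obtained from $D$ by orthogonal projection, and let $\hat\dif$
be its exterior derivative. Then $DI'=-c\,\theta$ and
$Dv=\hat\nabla v-\ip\theta vI'$ for sections $v$ of $V$. Therefore
\begin{equation}\label{Dg}
D(\lambda+v\wedge I')=(\hat\nabla\lambda+c\,\theta\wedge v)+(\hat\nabla v-\lambda\theta)\wedge I'
\end{equation}
for sections $\lambda$ of $\Lambda^2V$. Also $\hat\dif\theta=0$,
because $FX=0$.

Orient $V$ so that its Hodge star satisfies $\star\hat J^q=\hat K^q$
and $\star\hat K^q=-\hat J^q$. On $\Lambda^2V$ the star is parallel and
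self-adjoint, and $\star[\lambda,\lambda']=[\star\lambda,\lambda']$. In
every product of bundle-valued forms below, the form parts are wedged
in the order written. A dot denotes the action of $\Lambda^2V$ on $V$.
For example, if $\mu$ and $\beta$ are 1-forms with values in
$\Lambda^2V$ and $V$, then
$(\mu\cdot\theta)_{ab}=\mu_a\theta_b-\mu_b\theta_a$ and
$(\beta\wedge\theta)_{ab}=\beta_a\wedge\theta_b-\beta_b\wedge\theta_a$.

\begin{alglem}
At each point where $\Omega>0$, the following hold.
\begin{enumerate}
\item The map $\rho\mapsto(\rho\cdot\theta,(\star\rho)\cdot\theta)$,
from $\Lambda^2V$-valued 2-forms to pairs of $V$-valued 3-forms, is
surjective. Its kernel consists of the forms $\iota_I\W$ built from
arbitrary symmetric, trace-free $E$ and $B$.
\item The map $\mu\mapsto(\mu\cdot\theta,(\star\mu)\cdot\theta)$ on
$\Lambda^2V$-valued 1-forms is injective.
\item If $V$-valued 1-forms satisfy
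$\star(\beta'\wedge\theta)=\beta\wedge\theta$, then
$\beta'=\lambda\theta$ and $\beta=(\star\lambda)\theta$ for a unique
$\lambda\in\Lambda^2V$.
\end{enumerate}
\end{alglem}

\begin{proof}
By \eqref{scal}, $\theta_a$ may be replaced by $\hat e_a$.

(1) Every $\rho$ equals $\hat W$ for unique matrices $E$ and $B$, on
which no symmetry is imposed. Then $\rho\cdot\hat e$ is dual to
$-E_{pq}\eps^{qcp}\hat e_c+B^p_p\,\hat e_0$, which records the skew
part of $E$ and the trace of $B$. Likewise $(\star\rho)\cdot\hat e$
records the skew part of $B$ and the trace of $E$.

(2) If $\mu\cdot\hat e=0$, then $\ip{\mu_a\hat e_b}{\hat e_c}$ is
symmetric in $a,b$ and skew in $b,c$, and hence zero. So $\mu$ has no
$\hat J$ components. The same argument for $\star\mu$ removes the
$\hat K$ components.

(3) One has
$((\lambda\hat e)\wedge\hat e)_{ab}=[\lambda,\hat e_a\wedge\hat e_b]$,
so every pair $(\lambda\hat e,(\star\lambda)\hat e)$ is a solution.
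Write $\beta_a=\beta_{ab}\hat e^b+b_a\hat e_0$, and similarly for
$\beta'$. There is a unique $\lambda$ such that, after this pair is
subtracted, $\beta'_{ab}$ is symmetric and $b'_a=0$. Now
$$\eps^{rab}\beta_a\wedge\hat e_b=(\beta^c_c\,\delta^{rq}-\beta^{qr})\hat J_q+\eps^{raq}b_a\hat K_q .$$
The $\hat J$ components of the equation thus give $\beta_{ab}=0$. The
$\hat K$ components equate the skew matrix $\eps^{raq}b_a$ with the
symmetric matrix $(\mathrm{tr}\,\beta')\delta^{rq}-\beta'^{\,qr}$. Both
vanish, so $b_a=0$ and $\beta'_{ab}=0$.
\end{proof}

\noindent\textsc{Parallel Sections along the Boundary}

\begin{riglem}
\leavevmode
\begin{enumerate}
\item A section $\kappa$ of $\g$ over $\Sc$ that is parallel along
$\Sc$ and satisfies $\kappa X\in\R X$ is zero.
\item A section $\Xi$ of $\Lambda^3\T$ over $\partial\Z$ that is
parallel along $\partial\Z$ and orthogonal to $\V$ is zero.
\end{enumerate}
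\end{riglem}

\begin{proof}
In this proof $e_1,e_2$ correspond to a local orthonormal frame of the
boundary, and $i=1,2$.

(1) Write $\kappa X=\ell X$. Differentiation gives
$\kappa e_i=(\partial_i\ell)X+\ell e_i$. Since $\kappa$ is skew,
$\ell=0$, and then $\kappa e_i=0$. So $\kappa$ annihilates $X$, $e_1$,
$e_2$ and $I$. These are linearly independent, because $\ip{e_a}I=\nabla_a\Omega$
is non-zero and normal to $\Sc$. Their orthogonal complement is a
plane, which contains $X$ since $\Omega=0$. As $\kappa$ is a bivector
of this plane, $X\wedge\kappa=0$. Differentiating again gives
$e_i\wedge\kappa=0$. A bivector whose wedge product with three
independent vectors vanishes is zero.

(2) Let $V_0=\{X,Y\}^\perp$. Orthogonality to $\V$ means that
$\Xi=X\wedge\lambda+\Theta+X\wedge Y\wedge v$, with
$\lambda\in\Lambda^2V_0$, $\Theta\in\Lambda^3V_0$ and $v\in V_0$. By
\eqref{conn}, the component of $D_i\Xi$ in $Y\wedge\Lambda^2V_0$ is
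$-Y\wedge(\iota_{e_i}\Theta+e_i\wedge v)$. The second summand contains
the factor $e_i$ and the first does not, so each vanishes. As this
holds for both values of $i$ and $V_0$ has rank four, $v=0$ and
$\Theta=0$. Now
$D_i\Xi=e_i\wedge\lambda-X\wedge Y\wedge\iota_{e_i}\lambda$ modulo
$\V$. Thus $e_i\wedge\lambda=0$ and $\iota_{e_i}\lambda=0$, which
forces $\lambda=0$.
\end{proof}

\section{Regular Solutions near an Arbitrary Background}

\subsection{Statement of the Main Theorem}

Fix a smooth regular solution $\bg u$ of \eqref{cce} and an integer
$s\geq3$. A ring marks quantities belonging to $\bg u$, and $H^r$
denotes the ordinary Sobolev space on $\Z$. Solutions will be sought in
the Hilbert space $\mathcal Y$ of collections of tensor fields with
$$\Omega\in H^{s+2},\qquad g,\Sigma,\psi\in H^{s+1},\qquad\chi,L_{ab},L_a,E,B\in H^s .$$
The symmetry and trace conditions are counted among the equations.

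A \emph{TT tensor} is a symmetric tensor that is trace-free and
divergence-free for $\bg g$. No boundary condition is imposed on it.
Let $\mathbb P$ be the $L^2(\bg g)$-orthogonal projection onto the TT
tensors. The space $\F$ of \emph{free data} consists of all
$f=(T,\bar T,\sigma,\zeta,\tau,\nu)$ in which
\begin{itemize}
\item $T$ and $\bar T$ are TT tensors in $H^s$;
\item $\sigma,\tau\in H^{s+2}$ and $\nu\in H^{s+1}$ are functions, and
$\zeta\in H^{s+2}$ is a vector field, with
$\zeta(\bg\Omega)+\tau\bg\Sigma=0$ on $\Sc$.
\end{itemize}
The second group accounts for the gauge freedom in \eqref{cce}:
$\sigma$ and $\nu$ for conformal rescalings of the spacetime, and
$\zeta$ and $\tau$ for displacements of $\Z$ within it. Write $\Eu(\Z)$
for the Euler characteristic.

\begin{mainthm}
There are an integer $m\ge0$, a closed subspace $\F_0\subset\F$ of
codimension $m+10\,\Eu(\Z)$, a finite-dimensional space
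$\F_1\subset\F$ of smooth data with $\F_0\cap\F_1=\{0\}$, a
neighbourhood $\mathcal U$ of zero in $\F_0\times\R^m$, and a
real-analytic map $\Psi:\mathcal U\to\mathcal Y$ with
$\Psi(0)=\bg u$, for which the following hold.
\begin{enumerate}
\item $\Psi$ is a homeomorphism onto a neighbourhood of $\bg u$ in the
set of all regular solutions of \eqref{cce} in $\mathcal Y$.
\item For $u=\Psi(f_0,z)$ there is $f_1\in\F_1$, analytic in $(f_0,z)$,
such that the components $(T,\bar T,\sigma,\zeta,\tau,\nu)$ of
$f_0+f_1$ satisfy
$$\mathbb P(E-\bg E)=T,\qquad\mathbb P(B-\bg B)=\bar T,\qquad
\Omega=(1+\sigma)\bg\Omega+\zeta(\bg\Omega)+\tau\bg\Sigma .$$
\item If $(f_0,z)\in\mathcal U$ and $f_0$ is smooth, then $\Psi(f_0,z)$
is smooth up to $\partial\Z$.
\item Every solution $\dot u\in\mathcal Y$ of the linearization of
\eqref{cce} at $\bg u$ with $\dot\Omega=0$ on $\Sc$ lies in the image
of $\mathrm D\Psi(0)$. It is therefore tangent to an analytic curve of
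regular solutions.
\item Suppose that $\Z$ is a ball and $\bg\chi=\bg E=\bg B=0$, as in
\eqref{ball}. Then one can take $m=0$ and $\F_1=\{0\}$, with $\F_0$
defined by ten linear conditions on $(\sigma,\zeta,\tau)$ alone.
Moreover $(E,B)=(T,\bar T)+O(\Vert f_0\Vert^2)$ in $H^s$.
\end{enumerate}
\end{mainthm}

For example, take \eqref{ball} with $\Lambda=0$ and set the gauge
functions to zero. Then every pair of smooth Euclidean TT tensors on
the closed unit ball that is small in $H^3$ is the TT part of the
rescaled Weyl tensor of a hyperboloidal vacuum data set. This data set
is smooth at null infinity and has $\Omega=\frac12(1-|y|^2)$.

The proof has two steps. In the first, $\T$ and $I$ are held fixed, and
the last two equations of \eqref{red} are replaced by an elliptic
\emph{associated system}, which is solved by the Implicit Function
Theorem. In the second, the solutions of the associated system are
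shown to correspond exactly to the nearby solutions of \eqref{cce}.

\medskip\noindent\textsc{Remark:} The background may have Killing
fields, conformal Killing fields or Codazzi tensors; the last two are
the obstructions met in \cite{vkw}. The theorem is local around
$\bg u$, and for a general background the integer $m$ is not computed.
Asymptotically flat ends are not covered, so the theorems of
\cite{but1,but2} are not special cases. What is removed is the set of
simplifying assumptions under which they were proved: a constant
conformal factor, the absence of a boundary, and a flat background.

\subsection{Fixing the Gauge}

From now on $\T$, $I$ and $\g$ are those of $\bg u$. Choose a
trivialization of $\g$, which in the situation of item~5 is taken to be
parallel. This is possible there because $\bg F=0$. The trivialization
gives $\g$ a positive definite fibre metric, and adjoints are formed
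with this metric and $\bg g$. Then $\dif_{\bg D}$ and
$\dif_{\bg D}^\ast$ differ from ten copies of $\dif$ and $\dif^\ast$ by
terms of order zero. Write $A_\perp$ for the normal component on
$\partial\Z$ of a 1-form $A$, and $\CK$ for the conformal Killing
operator of $\bg g$. Let $\mathfrak k$ be the space of parallel
sections of $\g$, and put $k=\dim\mathfrak k$.

The following standard facts will be used, for integers $r\geq0$; see
\cite{adn,schwarz} and \cite[Ch.~5]{taylor}. As usual, $H^{-1}$ is the
dual of $H^1_0$.
\begin{enumerate}
\item[(a)] The operators $\div\circ\CK$ on vector fields and
$\dif_{\bg D}\dif^\ast_{\bg D}$ on $\g$-valued 3-forms are isomorphisms
$H^{r+1}\cap H^1_0\to H^{r-1}$. Indeed, both are strongly elliptic and
self-adjoint. An element of the first kernel is a conformal Killing
field vanishing on $\partial\Z$; its 2-jet vanishes there, so it is
zero. An element of the second is parallel for the adjoint connection
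and vanishes on $\partial\Z$, so it is zero too.
\item[(b)] By the Neumann problem for $\bg D^\ast\bg D$, the operator
$\bg D^\ast$ maps $\{A\in H^{r+1}:A_\perp=0\}$ onto the
$L^2$-orthogonal complement of $\mathfrak k$ in $H^r$. For $r\ge1$,
the $\g$-valued 1-forms in $H^r$ split into the closed,
$L^2$-orthogonal subspaces $\bg DH^{r+1}$ and
$\{A:\bg D^\ast A=0,\ A_\perp=0\}$.
\item[(c)] The operator $\dif+\dif^\ast$, from odd forms in $H^{r+1}$
with vanishing normal part to even forms in $H^r$, is Fredholm of index
$-\Eu(\Z)$. This boundary value problem is elliptic, so its solutions
gain one derivative up to the boundary, with estimates, in both Sobolev
and H\"older spaces.
\end{enumerate}
By (a), every symmetric trace-free tensor in $H^r$ has a unique York
decomposition \cite{york} of the form $T+\CK\xi$, where $T$ is TT and
$\xi\in H^{r+1}\cap H_0^1$. The summands are $L^2$-orthogonal, so $T$
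is the image of the tensor under $\mathbb P$.

The metric connections for which $I$ is parallel are $D=\bg D+A$, with
$A$ a $\g$-valued 1-form. To describe the null sections, use the
independence of $\bg X$ and $I$ to choose a smooth section $Y'$ with
$\ip{Y'}{\bg X}=1$ and $\ip{Y'}I=0$. The null sections near $\bg X$ are
then
$$X=\bg X+x+q(x)Y',\qquad x=\sigma\bg X+\zeta^a\bg e_a+\tau\bg n\in\bg X^\perp,$$
where $q(x)=O(|x|^2)$ is the small root of the equation $\ip XX=0$. In
this chart
\begin{equation}\label{Om}
\Omega=\ip XI=\bg\Omega+\ip xI=(1+\sigma)\bg\Omega+\zeta(\bg\Omega)+\tau\bg\Sigma .
\end{equation}
Thus the boundary condition in the definition of $\F$ says that
$\ip xI=0$ on $\Sc$, or equivalently that $\Omega=0$ there.

A section $\kappa$ of $\g$ acts on framed connections by
$(D,X,n)\mapsto(e^\kappa De^{-\kappa},e^\kappa X,e^\kappa n)$. This
action changes none of the fields in $u$. Fix a smooth positive
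definite fibre metric on $\T$. Say that $(A,x)$ is \emph{in gauge} if
$$\bg D^\ast A=0,\qquad A_\perp=0,\qquad x\perp\mathfrak k\bg X\ \text{ in }L^2 .$$

\begin{gaulem}
For $r\ge1$ and $(A,x)\in H^r\times H^{r+1}$, there is a unique
$\kappa\in H^{r+1}$ such that $(A-\bg D\kappa,\,x+\kappa\bg X)$ is in
gauge. For small $(A,x)\in H^s\times H^{s+1}$, there is a unique small
$\kappa\in H^{s+1}$, depending continuously on $(A,x)$, such that the
transform of $(A,x)$ by $e^\kappa$ is in gauge.
\end{gaulem}

\begin{proof}
By (b), the conditions on $A$ determine $\kappa$ modulo $\mathfrak k$.
The map $\kappa\mapsto\kappa\bg X$ is injective on $\mathfrak k$ by
part~1 of the Rigidity Lemma, so the condition on $x$ determines the
rest. For the second statement, project the transform of $(A,x)$
orthogonally onto $\bg DH^{s+1}\times\mathfrak k\bg X$. The result is a
smooth function of $(\kappa,A,x)$. Its $\kappa$-derivative at zero is
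an isomorphism by the first statement, so the Implicit Function Theorem
applies.
\end{proof}

\subsection{Formulating the Associated System}

Let $A\in H^{s+1}$, $x\in H^{s+2}$ and $\nu\in H^{s+1}$ be small, and
let $w\in H^s$ be a small pair of symmetric, $\bg g$-trace-free
tensors. These determine $D$ and $X$, and hence $e_a$ and $g$ in
$H^{s+1}$. Let $n$ be the unique section near $\bg n$ that completes
$(D,X)$ to a framed connection and satisfies $\ip n{\bg Y}=\nu$. Then
$n,Y\in H^{s+1}$. Let $(E,B)$ be the pair of $g$-trace-free tensors
obtained from $(\bg E,\bg B)+w$ by adding multiples of $\bg g$.

Let $p:\Lambda^3\T\to\bg\V$ be the projection defined by the background
frame. For small $x$ it is injective on
$\V=X\wedge\Lambda^2X^\perp$. By the first assertion of the Reduction
Lemma, \eqref{red} is therefore equivalent to the vanishing of
$$\mathcal C(A,w,x)=\big(F-\iota_I\W,\ p\,\dif_D\W\big)\in H^s\times H^{s-1}.$$
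This map does not depend on $\nu$. It is analytic, since it is built
from derivatives and fibrewise algebraic functions, and $H^{s-1}$ is an
algebra. Its components are not independent, because the Bianchi
identity gives
\begin{equation}\label{bianchi}
\dif_D(F-\iota_I\W)=-\iota_I\,\dif_D\W .
\end{equation}

To compensate for \eqref{bianchi}, introduce a $\g$-valued 3-form $G$
as an extra unknown. Let $\mathcal A$ be the space of
$(A,G,\xi)\in H^{s+1}$, where $\xi$ is a pair of vector fields, such
that $\bg D^\ast A=0$ and
\begin{equation}\label{bc}
A_\perp=0,\qquad G=0,\qquad\xi=0\qquad\text{on }\partial\Z .
\end{equation}
Let $\F'\subset\F$ be defined by $x\perp\mathfrak k\bg X$. It has
codimension $k$, since every $x=\kappa\bg X$ satisfies $\ip xI=0$. The
\emph{associated system} is $\Phi=0$, where $\Phi$ is defined near zero
in $\mathcal A\times\F'$ by
\begin{equation}\label{assoc}
\Phi(A,G,\xi;f)=\mathcal C\big(A,(T,\bar T)+\CK\xi,x\big)+\big(\dif_{\bg D}^\ast G,\,0\big).
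\end{equation}

From here to the end of Section~3.5, geometric quantities belong to the
background and the rings are omitted. Put
$P(A,w)=\mathrm D\mathcal C(0)(A,w,0)$, and denote its two components
by $(h,j)$. Then
\begin{equation}\label{lin}
h=\dif_DA-\iota_I\dot\W,\qquad\dif_Dh+\iota_Ij=0,
\end{equation}
where the second equation is the linearization of \eqref{bianchi}.
Since $X$ is not varied, $\dot\W$ takes values in $\V$, and it depends
on $(A,w)$ without derivatives. By \eqref{dW}, $j$ is the image of
$\div\,w$ under a bundle isomorphism, plus terms of order zero in $w$
and of order at most one in $A$.

\begin{frelem}
For every $r\ge0$, the operator
$$Q(A,G,\xi)=\big(D^\ast A,\ P(A,\CK\xi)+(\dif_D^\ast G,0)\big),$$
from triples in $H^{r+1}$ satisfying \eqref{bc} to
$H^r\times H^r\times H^{r-1}$, is Fredholm of index $-10\,\Eu(\Z)$. If
a triple in $H^1$ satisfies \eqref{bc} and its image lies in
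$H^s\times H^s\times H^{s-1}$, then the triple lies in $H^{s+1}$.
\end{frelem}

\begin{proof}
Up to terms that map into $H^{r+1}\times H^{r+1}\times H^r$, and are
therefore compact, $Q$ is triangular. Its diagonal entries are ten
copies of $\dif+\dif^\ast$ acting on $A+G$, and $\div\circ\CK$ acting
on $\xi$. The off-diagonal entry is the contribution of $\CK\xi$ to
$h$. The first claim follows from (a) and (c).

Suppose that the triple lies in $H^{r+1}$ with $r<s$. The last equation
gives $\div\,\CK\xi\in H^r$, so $\xi\in H^{r+2}$ by (a). The other two
then give $(\dif+\dif^\ast)(A+G)\in H^{r+1}$, so $A,G\in H^{r+2}$ by
(c). The second claim follows by induction.
\end{proof}

\subsection{Determining the Cokernel}

If $\phi$ is a section of the dual bundle $\g^\ast$, then \eqref{lin}
implies
\begin{equation}\label{triv}
(D\phi)(h)-\phi(\iota_Ij)=\dif\big(\phi(h)\big).
\end{equation}
Each $\phi$ that vanishes on $\partial\Z$ thus yields a linear
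functional annihilating the image of $P$. The central step of the proof
is to show that there are no others.

\begin{coklem}
Let $\alpha\in L^2$ be a $\g^\ast$-valued 1-form and let
$\eta\in H^1_0$ be a section of $\V^\ast$. Suppose that
\begin{equation}\label{ann}
\int_\Z\alpha(h)+\eta(j)=0
\end{equation}
whenever $(h,j)=P(A,w)$ with $(A,w)$ smooth and $A_\perp=0$. Then there
is a section $\phi\in H^1_0$ of $\g^\ast$ with $\alpha=D\phi$ and
$\eta=-\phi\circ\iota_I|_\V$.
\end{coklem}

\begin{proof}
In the first three steps, $(A,w)$ has compact support in the interior,
and derivatives are taken there in the sense of distributions. By
\eqref{triv}, one may then subtract $(D\phi,-\phi\circ\iota_I|_\V)$
from $(\alpha,\eta)$, for any distribution $\phi$, without affecting
\eqref{ann}.

\medskip\noindent\textsc{Step 1: Normalizing the functional.}
Define $\pi:\g\to\V$ by $\pi(\kappa)=p(X\wedge\kappa)$. Then
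$\pi\circ\iota_I$ is multiplication by $\Omega$ on $\V$. Put
$\phi_1=-\Omega^{-1}\eta\circ\pi$. It lies in $L^2(\Z)$ by Hardy's
inequality, and $\eta=-\phi_1\circ\iota_I|_\V$. So
$\alpha_1=\alpha-D\phi_1$ satisfies $\int\alpha_1(h)=0$. For every
smooth section $v$ of $\V$,
\begin{equation}\label{L2}
\alpha_1(\iota_Iv)=\alpha(\iota_Iv)+\dif(\eta(v))+\phi_1(\iota_IDv)\in L^2(\Z).
\end{equation}

Let $\gamma$ be the $\Lambda^2V$-valued 1-form with
$\alpha_1(\lambda)=\ip\gamma\lambda$ for $\lambda\in\Lambda^2V$. Take
$A=0$ and $w$ arbitrary. This shows that $\gamma$ annihilates the
kernel in part~1 of the Algebraic Lemma. Hence $\gamma$ lies in the
image of the transposed map, which is injective. That is,
$$\gamma=M\wedge\theta+\star(N\wedge\theta)$$
for unique sections $M$ and $N$ of $V$. By \eqref{scal} and
\eqref{L2}, the components of
$\Omega\gamma=M\wedge\hat e+\star(N\wedge\hat e)$ in the frame
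$\hat e_i$ lie in $L^2(\Z)$. Therefore
\begin{equation}\label{NL2}
\ip N{\hat e_i}\in L^2(\Z),\qquad i=0,\dots,3 .
\end{equation}

Define $\phi_2(\lambda+v\wedge I')=\ip Mv$. It vanishes on
$\iota_I\V=\Lambda^2V$, and \eqref{Dg} gives
$(D\phi_2)(\lambda)=\ip{M\wedge\theta}\lambda$. Thus
$\alpha_2=\alpha_1-D\phi_2$ satisfies $\int\alpha_2(h)=0$ and has the
form
$$\alpha_2(\lambda+v\wedge I')=\ip{\star(N\wedge\theta)}\lambda+\ip\beta v$$
for a $V$-valued distributional 1-form $\beta$.

\medskip\noindent\textsc{Step 2: Deriving a transport equation.}
Write $A=\omega+\vartheta\wedge I'$, where $\omega$ takes values in
$\Lambda^2V$ and $\vartheta$ in $V$, and put $\rho=\iota_I\dot\W$. By
\eqref{Dg},
$$h=(\hat\dif\omega+c\,\theta\wedge\vartheta-\rho)+(\hat\dif\vartheta+\omega\cdot\theta)\wedge I' .$$
Replacing $D$ by $D+A$ changes $\theta$ to $\theta+\vartheta$ and
leaves $V$ and $\star$ unchanged. The identity
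$(\star\,\iota_I\W)\cdot\theta=0$ of the Algebraic Lemma is purely
algebraic, so it also holds for the perturbed fields. Its linearization
is $(\star\rho)\cdot\theta=-(\star F)\cdot\vartheta$. Consequently
$$\ip{\star(N\wedge\theta)}\rho=\ip N{(\star\rho)\cdot\theta}=\ip{(\star F)N}\vartheta .$$
Integration by parts, using $\hat\dif\theta=0$, now turns
$\int\alpha_2(h)=0$ into
$$\int_\Z\big\langle\star(\hat\nabla N\wedge\theta)-\beta\wedge\theta,\ \omega\big\rangle
+\big\langle\hat\dif\beta+c\,(\star(\theta\wedge N))\cdot\theta-(\star F)N,\ \vartheta\big\rangle=0 .$$
The coefficients of $\omega$ and $\vartheta$ must both vanish. By
part~3 of the Algebraic Lemma, the first gives a distribution $\lambda$
with
$$\hat\nabla N=\lambda\theta,\qquad\beta=(\star\lambda)\theta .$$
Put $\kappa=\lambda+N\wedge I'$ and $\mu=D\kappa$. By \eqref{Dg},
$\mu=\hat\nabla\lambda+c\,\theta\wedge N$ takes values in
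$\Lambda^2V$. It satisfies
\begin{equation}\label{mu}
(\star\mu)\cdot\theta=(\star F)N,\qquad\mu\cdot\theta=FN .
\end{equation}
The first of these is the vanishing of the coefficient of $\vartheta$.
The second is the $V\wedge I'$ component of the identity
$\dif_D\mu=[F,\kappa]$.

\medskip\noindent\textsc{Step 3: Using the conformal boundary.}
By part~2 of the Algebraic Lemma, \eqref{mu} determines $\mu$. Recall
that $\theta=\Omega^{-1}\hat e$ and $F=\Omega\hat W$. So $\mu$ is a sum
of terms $\Omega^2\ip N{\hat e_i}\,\hat e_j\wedge\hat e_l$, multiplied
by 1-forms whose frame components are constant linear combinations of
those of $E$ and $B$. Now $\kappa X=\Omega N$, so that
$\Omega\ip N{\hat e_i}=\ip{\kappa X}{e_i}$. Furthermore
$\Omega\,\hat e_j\wedge\hat e_l$ is a smooth section of $\g$ on all of
$\Z$, by \eqref{scal}. Hence
\begin{equation}\label{transport}
D\kappa=\sum_{i=0}^3\ip{\kappa X}{e_i}\,\Gamma^i,
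\end{equation}
where the $\g$-valued 1-forms $\Gamma^i$ are smooth up to the boundary.

Equation \eqref{transport} says that $\kappa$ is parallel for a
connection that is smooth on $\Z$. Therefore $\kappa$ is smooth in the
interior, and it extends smoothly to $\partial\Z$ by parallel transport
along the lines of a collar. By \eqref{NL2}, the functions
$\Omega^{-1}\ip{\kappa X}{e_i}$ are square integrable. This forces
$\ip{\kappa X}{e_i}=0$ on $\Sc$. Thus $\kappa X\in\R X$ on $\Sc$, and
$D\kappa=0$ there by \eqref{transport}. Part~1 of the Rigidity Lemma
gives $\kappa=0$ on $\Sc$. Since $\Z$ is connected, \eqref{transport}
gives $\kappa=0$ everywhere. So $N$ and $\beta$ vanish, and
$\alpha_2=0$.

\medskip\noindent\textsc{Step 4: The boundary values of $\phi$.}
It has been shown that $\phi=\phi_1+\phi_2$ satisfies $\alpha=D\phi$
and $\eta=-\phi\circ\iota_I|_\V$ in the interior. Since $\phi$ is
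locally in $L^2$ there and $D\phi\in L^2(\Z)$, integration along the
lines of a collar shows that $\phi\in H^1(\Z)$.

Now drop the restriction on the support of $(A,w)$. By \eqref{ann},
\eqref{triv} and Stokes' theorem, $\int_{\partial\Z}\phi(h)=0$. On the
boundary $\phi(\iota_I\dot\W)=-\eta(\dot\W)=0$, so
$\int_{\partial\Z}\phi(\dif_DA)=0$. The tangential part of $A$ is
arbitrary. Hence the trace of $\phi$ is parallel along $\partial\Z$,
and in particular smooth. The metric identifies the functional
$\phi\circ\iota_I$ on $\Lambda^3\T$ with a section that is parallel
along $\partial\Z$ and orthogonal to $\V$ there. It vanishes on
$\partial\Z$ by part~2 of the Rigidity Lemma. Since
$\iota_I(\Lambda^3\T)=\g$, the trace of $\phi$ is zero.
\end{proof}

\subsection{Solving the Associated System}

\noindent\textsc{Surjectivity of $\mathrm D\Phi(0)$}\medskip

Consider $Q$ with $r=0$. Add to its image all elements
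$\big(y_0,P(0,(T,\bar T))\big)$, where $y_0$ is a smooth section of
$\g$ and $T,\bar T$ are smooth TT tensors. The resulting subspace of
$L^2\times L^2\times H^{-1}$ is closed, because it contains a closed
subspace of finite codimension.

A functional annihilating this subspace has the form $(0,\alpha,\eta)$
with $\alpha\in L^2$ and $\eta\in H_0^1$. By the York decomposition, it
satisfies the hypothesis of the Cokernel Lemma. So it is given by some
$\phi\in H^1_0$. It also satisfies $\int(D\phi)(\dif_D^\ast G)=0$ for
all $G\in H^1_0$. By (a), $\dif_D\dif_D^\ast$ maps $H^1_0$ onto
$H^{-1}$, so $\phi=0$. The subspace is therefore the whole space.

Given $y\in H^s\times H^{s-1}$, one can thus write
$$(0,y)=Q(A,G,\xi)+\big(y_0,P(0,(T,\bar T))\big)$$
with $y_0$, $T$ and $\bar T$ smooth. By the Fredholm Lemma,
$(A,G,\xi)\in H^{s+1}$. This solves the linearized system with $x=0$,
although $A$ need not be in gauge. Choose $\kappa\in H^{s+2}$ by the
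Gauge Lemma so that $(A-D\kappa,\kappa X)$ is in gauge. The transforms
of the background by $e^{t\kappa}$ are zeros of $\mathcal C$ with
$w=0$, so $\mathrm D\mathcal C(0)(-D\kappa,0,\kappa X)=0$. Also
$\ip{\kappa X}I=0$. Hence $(A-D\kappa,G,\xi)$, together with $T$,
$\bar T$, $x=\kappa X$ and $\nu=0$, is an element of
$\mathcal A\times\F'$ that $\mathrm D\Phi(0)$ maps to $y$.

\medskip\noindent\textsc{Choice of the Free Data}\medskip

Let $Q'$ be the restriction of $\mathrm D\Phi(0)$ to $\mathcal A$. It
is obtained by restricting $Q$ to the kernel of its first component,
whose image has codimension $k$ by (b). So $Q'$ is Fredholm of index
$k-10\,\Eu(\Z)$. Put $m=\dim\ker Q'$, identify $\ker Q'$ with $\R^m$,
and let $\mathcal A_1$ be a closed complement of it in $\mathcal A$.

Smooth data are dense in $\F$; for the TT components this is because
$\mathbb P$ is bounded on every $H^r$. They are therefore dense in
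$\F'$, which has finite codimension. Since $\mathrm D\Phi(0)$ is
surjective, there is a finite-dimensional space $\F_1\subset\F'$ of
smooth data that it maps isomorphically onto a complement of the image
of $Q'$. Let $\F_0$ be a closed complement of $\F_1$ in $\F'$. Its
codimension in $\F$ is
$$k+\dim\F_1=m+10\,\Eu(\Z).$$

By construction, $\mathrm D\Phi(0)$ is an isomorphism on
$\mathcal A_1\times\F_1$. The analytic Implicit Function Theorem now
shows that the zeros of $\Phi$ near the origin form the graph of an
analytic map from a neighbourhood $\mathcal U$ of zero in
$\F_0\times\R^m$ to $\mathcal A_1\times\F_1$. The tangent space of this
graph at the origin is $\ker\mathrm D\Phi(0)$.

Define $\Psi$ by reading off the fields of $u$ at the corresponding
point of the graph. The tensors $g$, $E$ and $B$ were defined in
Section~3.3. The tensors $\chi$, $L_{ab}$ and $L_a$ are given by
\eqref{conn}, and $\Omega$, $\Sigma$, $-\psi$ are the inner products of
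$I$ with the perturbed $X$, $n$, $Y$. The perturbed $X$ lies in
$H^{s+2}$ and the rest of the frame in $H^{s+1}$, so these formulas
define an analytic map into $\mathcal Y$.

\subsection{Returning to the Conformal Constraint Equations}

\noindent\textsc{The Extra Unknown Vanishes}\medskip

If $\Phi=0$, then $\dif_D\W=0$ and
$F-\iota_I\W=-\dif^\ast_{\bg D}G$. By \eqref{bianchi},
$\dif_D\dif^\ast_{\bg D}G=0$. For small $A$, the operator
$\dif_D\dif_{\bg D}^\ast:H^1_0\to H^{-1}$ is close to the isomorphism
in (a), so $G=0$. Thus \eqref{red} holds, and $u$ solves \eqref{cce} by
the Reduction Lemma.

By \eqref{Om}, $\Omega$ vanishes on $\Sc$ and is $C^1$-close to
$\bg\Omega$, so $u$ is regular. Item~2 follows from \eqref{Om} and from
the fact that $\mathbb P$ annihilates both $\CK\xi$ and multiples of
$\bg g$.

\medskip\noindent\textsc{Every Nearby Solution Occurs Exactly Once}\medskip

Let $u\in\mathcal Y$ be a regular solution near $\bg u$. On the bundle
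$\R\oplus T\Z\oplus\R\oplus\R$ underlying $\T$, it defines a metric, a
framed connection with coefficients in $H^s$, and a parallel section
$I_u\in H^{s+1}$. Three transformations bring these into the form used
above.
\begin{enumerate}
\item Apply $(\bg g^{-1}g)^{1/2}$ to the summand $T\Z$. This carries
the metric to that of $\T$. It carries $I_u$ to a section near $I$ in
the quadric $\ip vv=c$.
\item Let $\mathfrak m$ be a smooth complement of $\g$ in
$\Lambda^2\T$. In each fibre, $\kappa'\mapsto e^{\kappa'}I$ is a local
diffeomorphism from $\mathfrak m$ to the quadric, since
$(\Lambda^2\T)I=I^\perp$. So there is a unique small section
$\kappa'\in H^{s+1}$ of $\mathfrak m$ such that $e^{-\kappa'}$ carries
the parallel section to $I$. Apply $e^{-\kappa'}$.
\item Apply the transformation provided by the Gauge Lemma.
\end{enumerate}
The result is a solution of \eqref{red} that is in gauge. Here
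$A\in H^s$ and $X,e_a,n,Y\in H^{s+1}$ depend continuously on $u$, as
does $\W\in H^s$. The equations themselves supply one more derivative:
\begin{equation}\label{gain}
\dif_{\bg D}A=\iota_I(\W-\bg\W)-\tfrac12[A,A],\qquad\bg DX=e-AX .
\end{equation}
By (c) and the gauge conditions, the first gives $A\in H^{s+1}$. The
second then gives $X\in H^{s+2}$. Both depend continuously on $u$ in
these norms.

Put $\nu=\ip n{\bg Y}$ and $G=0$, and obtain $T$, $\bar T$ and $\xi$
from the York decomposition of the $\bg g$-trace-free part of
$(E-\bg E,B-\bg B)$. By \eqref{Om}, $\ip xI=0$ on $\Sc$. This produces
a zero of $\Phi$ that depends continuously on $u$ and gives back $u$.
So $\Psi$ has a continuous right inverse near $\bg u$, taking $\bg u$
to $0$.

Suppose next that two small zeros of $\Phi$ give the same $u$. The
bundle map taking the frame $(X,e_a,n,Y)$ of the first to that of the
second is an isometry. It fixes $I$, and it intertwines the connections
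by \eqref{conn}. It is close to the identity in $H^{s+1}$, so it equals
$e^\kappa$ for a small section $\kappa$ of $\g$. Both zeros are in
gauge, so $\kappa=0$ by the Gauge Lemma. Thus $A$, $x$ and $\nu$ agree,
and so do $T$, $\bar T$ and $\xi$. Hence $\Psi$ is injective near zero,
and item~1 follows after shrinking $\mathcal U$.

\medskip\noindent\textsc{Smoothness up to the Boundary}\medskip

If $f_0$ is smooth, then so is $f_0+f_1$. By the Sobolev Embedding
Theorem, $A,\xi\in C^{2,1/2}$. Suppose that $A,\xi\in C^{l,1/2}$ for
some $l\geq2$. Then $g\in C^{l,1/2}$ and $\chi\in C^{l-1,1/2}$.

Read \eqref{c9}--\eqref{c10} as a second order system for $\xi$. Its
leading coefficients lie in $C^{l,1/2}$ and are uniformly close to
those of $\div\circ\CK$, so it is strongly elliptic. All its other
terms lie in $C^{l-1,1/2}$. Schauder theory for the Dirichlet problem
\cite{adn} gives $\xi\in C^{l+1,1/2}$. Then $\W\in C^{l,1/2}$, and
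\eqref{gain} together with (c) gives $A\in C^{l+1,1/2}$. No further
smallness is needed as $l$ grows, so item~3 follows by induction.

\medskip\noindent\textsc{Linearized Solutions}\medskip

Let $\dot u$ be as in item~4. The fields $\bg u+t\dot u$ satisfy
\eqref{cce}, and hence \eqref{red}, modulo $t^2$. Apply the three
transformations above to first order in $t$. After the first, the
variation of the parallel section is orthogonal to $I$, so it equals
$\kappa'I$ for a unique section $\kappa'\in H^{s+1}$ of $\mathfrak m$.
After $e^{-t\kappa'}$ is applied, the variation of the connection is
skew and annihilates $I$. The linear statement of the Gauge Lemma then
puts the variation $(\dot A,\dot x)\in H^s\times H^{s+1}$ in gauge.

The variation of the frame lies in $H^{s+1}$ and that of $\W$ in $H^s$.
So the linearization of \eqref{gain} gives $\dot A\in H^{s+1}$ and
$\dot x\in H^{s+2}$. Also $\ip{\dot x}I=\dot\Omega=0$ on $\Sc$. Reading
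off the remaining variables as before yields an element of
$\ker\mathrm D\Phi(0)$ that induces the variation $\dot u$. This kernel
is the tangent space of the graph found in Section~3.5, which proves
item~4.

\medskip\noindent\textsc{The Case of the Ball}\medskip

Under the hypotheses of item~5, $\bg D=\dif$ in the chosen
trivialization and $k=10$. So $Q'$ has index zero. Since $\bg\W=0$ and
$\bg\chi=0$, formula \eqref{dW} identifies the second component of
$\mathrm D\Phi(0)$ with $\div\,\CK\xi$, whatever the values of $A$, $G$
and $f$.

Suppose that $Q'(A,G,\xi)=0$. Then $\xi=0$ by (a), and so
$\dif A+\dif^\ast G=0$. Applying $\dif$ gives $G=0$. Thus $A$ is
closed, and hence exact. It is also orthogonal to the exact forms, so
$A=0$. Therefore $Q'$ is an isomorphism, which means that $m=0$,
$\F_1=\{0\}$ and $\F_0=\F'$.

Finally, $\xi$ vanishes on $\ker\mathrm D\Phi(0)$, so
$\xi=O(\Vert f_0\Vert^2)$ on the graph. The multiples of $\bg g$ added
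to $w$ to form $(E,B)$ are also of second order. This gives item~5 and
finishes the proof of the Main Theorem. \qed

\end{document}
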